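# Finiteness Properties of Chevalley Groups over (Laurent) Polynomial Rings without Morse Theory

Claude

*Autonomous unpublished manuscript*

## Introduction

This note is about the groups
$$\mathrm{SL}_n(\mathbb F_q[t])\qquad\text{and}\qquad \mathrm{SL}_n(\mathbb F_q[t,t^{-1}])$$
and their analogues of other types. We give a short proof of the theorem that determines their finiteness properties.

A group is of type $F_n$ if it has a classifying space with finite $n$-skeleton. Type $F_1$ means finitely generated, and type $F_2$ means finitely presented. By Nagao [Nag59], $\mathrm{SL}_2(\mathbb F_q[t])$ is not of type $F_1$. By Stuhler [Stu80], $\mathrm{SL}_2(\mathbb F_q[t,t^{-1}])$ is of type $F_1$ but not $F_2$. Work of Abels and of Abramenko covers the classical groups over $\mathbb F_q[t]$ for large $q$, see [Abr96]. The general statement is the main theorem of Witzel [Wit11], whose first half is joint work with Bux and Köhl. As there, "almost simple" refers to the algebraic closure.

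**Main Theorem.** *Suppose that the $\mathbb F_q$-group $\mathbf G$ is connected, noncommutative and almost simple, and has $\mathbb F_q$-rank $n\ge1$. Then*

1. *$\mathbf G(\mathbb F_q[t])$ is of type $F_{n-1}$ and not of type $F_n$;*
2. *$\mathbf G(\mathbb F_q[t,t^{-1}])$ is of type $F_{2n-1}$ and not of type $F_{2n}$.*

These groups act properly on a Euclidean building $X$ of dimension $N=n$, respectively $N=2n$. Brown's criterion turns the theorem into a question about filling spheres in the sublevel sets of an invariant height function.

The proof in [Wit11] answers that question by Morse theory, so it has to control the descending links in finite spherical buildings. It builds a height from the codistance of a twin building, flattens it with zonotopes, and refines it by the depth function of Bux and Wortman [BW11]. It then applies Schulz's theorem on hemisphere complexes [Sch13] and an extension of that theorem. The generalization by Bux, Köhl and Witzel [BKW13] uses the same Morse theory.

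None of these tools is needed here. Brown's criterion tolerates bounded errors in height, so we can replace links by the building at infinity. That building is defined over infinite fields, where general position is available for every $q$. The proof has three steps.

1. Given a chamber $c$ at infinity, any map from an $(N-1)$-complex to $X$ can be moved continuously away from $c$, up to a universal error (Section 2).
2. There is an explicit height function that, on any ball lying high enough, increases at a definite rate toward some chamber at infinity (Section 3).
3. The moves from the first step can be carried out one after another, for times given by a partition of unity. Each point incurs at most $N$ errors, while its descent is proportional to the total time. This pushes every $(N-1)$-complex down to bounded height (Section 4).

Both the positive and the negative statement follow (Section 5). Beyond Brown's criterion and standard structure theory, the only input is the theorem of Soulé and Margaux that the $\mathbf G(\mathbb F_q[t])$-translates of a sector cover the building. With classical reduction theory in its place (Appendix A), the same argument proves the theorem of [BKW13]. Its negative half is due to Bux and Wortman [BW07], and has another proof by Gandini [Gan12].

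**Rank Theorem.** *Let $S$ be a finite nonempty set of places of a global function field $k$, and let $\mathbf G$ be a connected, noncommutative, almost simple, isotropic $k$-group. Put $N=\sum_{s\in S}\operatorname{rank}_{k_s}\mathbf G$. Then $\mathbf G(\mathcal O_S)$ is of type $F_{N-1}$ and not of type $F_N$.*

The closest earlier method is that of Leuzinger and Young [LY17] for horospheres in symmetric spaces, which builds on Young's work on horospheres in buildings [You14]. Section 2 adapts their shadows to our setting, and the use of an opposite apartment for the negative statement also comes from there. For lattices of higher rational rank in Lie groups, they use equidistribution of random flats [LY21]. Our height function is a version of the usual truncation of arithmetic quotients, compare [Har69, Art78]. Deducing connectivity over a CAT(0) space from connectivity toward its boundary points is a theme of Bieri and Geoghegan [BG03]. The contribution of this note is the pushing argument of Section 4, together with the observation that the coarse Proposition 3.1 is all it requires.

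## 1. Basic Definitions and Properties

### 1.1. Finiteness Properties

We use Brown's criterion in the following form, see [Bro87, Theorems 2.2 and 3.2] and [Geo08, Theorem 7.4.1].

**Fact 1.1.** *Let $\Gamma$ act with finite cell stabilizers on a contractible CW-complex that is the union of invariant cocompact subcomplexes $Y_1\subseteq Y_2\subseteq\cdots$. Then $\Gamma$ is of type $F_m$ if and only if for every $j$ there is a $j'\geq j$ such that every map $S^i\to Y_j$ with $0\le i<m$ is null-homotopic in $Y_{j'}$.*

### 1.2. Buildings and Groups

Let $k$, $S$, $\mathbf G$ and $N$ be as in the Rank Theorem, with $\mathbf G$ realized as a matrix group. Then $\Gamma=\mathbf G(\mathcal O_S)$ is discrete in $G=\prod_{s\in S}\mathbf G(k_s)$. For $y=(y_s)\in\prod_{s\in S} k_s$ write $|y|=\prod_{s\in S}|y_s|_s$. The product formula gives $|y|\ge1$ for nonzero $y\in\mathcal O_S$.

Choose a maximal $k$-split torus $\mathbf T$ in a minimal $k$-parabolic subgroup $\mathbf P$. For $s\in S$ choose a maximal $k_s$-split torus $\mathbf T_s$ and a minimal $k_s$-parabolic subgroup $\mathbf Q_s$ with
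$$\mathbf T\le\mathbf T_s\le\mathbf Q_s\le\mathbf P .$$
The root system of $\mathbf T_s$ is irreducible because $\mathbf G$ is almost simple. Write $Q=\prod_s\mathbf Q_s(k_s)=UZ$, where $U$ comes from the unipotent radicals and $Z$ from the centralizers of the $\mathbf T_s$. Let $Q^-$ be the opposite group containing $Z$.

**The case of the Main Theorem** is that where $k=\mathbb F_q(t)$, the group $\mathbf G$ is defined over $\mathbb F_q$, and $S=\{\infty\}$ or $S=\{0,\infty\}$. Both completions are Laurent series fields over $\mathbb F_q$, over which a maximal $\mathbb F_q$-split torus remains maximal split. So we take $\mathbf T_s=\mathbf T$ and $\mathbf Q_s=\mathbf P$ to be defined over $\mathbb F_q$, and $N=|S|\,n$.

Let $X$ be the product of the Bruhat–Tits buildings of the groups $\mathbf G(k_s)$. The following is standard, see [BoT65], [BrT72], [Tit79] and [AB08, Chapter 11].

**Fact 1.2.**

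1. *$X$ is a locally finite CAT(0) complex of dimension $N$, on which $G$ acts properly and cocompactly by cellular isometries.*
2. *The visual boundary $X^\infty$ is a spherical building of dimension $N-1$, and $G$ is transitive on its chambers. Opposite chambers $c,c'$ lie in the boundary of a unique apartment $\Sigma(c,c')$ of $X$.*
3. *$Q$ and $Q^-$ are the stabilizers of opposite chambers $c_+$ and $c_-$. After choosing a base point $o$, their apartment is $\Sigma=o+\bigoplus_s X_*(\mathbf T_s)\otimes\mathbb R$, and $c_+$ consists of the dominant directions.*
4. *$Z$ acts cocompactly on $\Sigma$ by translations. The translation vector $\nu$ of $z$ satisfies $\langle\chi,\nu_s\rangle=\log|\chi(z_s)|_s$ for each $k_s$-character $\chi$ of $\mathbf Q_s$. Any compact subset of $U$ can be conjugated into any identity neighborhood of $U$ by an element of $Z$.*
5. *$U$ is simply transitive on the chambers opposite $c_+$, and $X=U\Sigma$. The formula $\rho(ux)=x$, for $u\in U$ and $x\in\Sigma$, defines a $1$-Lipschitz retraction $\rho\colon X\to\Sigma$.*
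6. *The big cell $\Omega=UQ^-$ is open and dense in $G$, and the projection $\operatorname{pr}\colon\Omega\to U$ is continuous.*
7. *If $y$ is a point of an apartment $A$, there is a retraction $X\to A$ that preserves distance from $y$.*

In particular, $Q$ acts cocompactly on $X$. Chambers and balls are taken to be closed, and subcomplexes of $X^\infty$ carry the CW-topology.

We write $[x,\xi)_\ell$ for the point at distance $\ell$ from $x$ on the ray from $x\in X$ to $\xi\in X^\infty$. It depends continuously on $(x,\xi,\ell)$, and convexity of the metric gives
$$d\big([x,\xi)_\ell,[y,\xi)_\ell\big)\le d(x,y).\tag{1.1}$$

### 1.3. A Fundamental Set

Equip $E=X_*(\mathbf T)\otimes\mathbb R$ with a Weyl-invariant inner product, and regard characters of $\mathbf T$ as vectors in $E$. Let $\Pi$ be the set of simple roots determined by $\mathbf P$, and let $E^+$ be the closed dominant cone.

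Fix $s_0\in S$, with $s_0=\infty$ in the case of the Main Theorem. For $a\in\mathbf T(k_{s_0})\le Z$ define $\lambda(a)\in E$ by $\langle\chi,\lambda(a)\rangle=\log|\chi(a)|$. The map $\lambda$ is proper and its image is a lattice. Put $T^+=\lambda^{-1}(E^+)$.

**Lemma 1.3.** *There are a finite set $F\subseteq\mathbf G(k)$ and a constant $D$ such that every point of $X$ is within distance $D$ of $\Gamma FT^+o$.*

In the case of the Main Theorem this holds with $F=\{1\}$, as we now show. The general case is in Appendix A.

*Proof.* We use the theorem of Soulé [Sou79] and Margaux [Mar09]: if $\mathbf G$ is simply connected, then the standard sector in the apartment of $\mathbf T$ is a fundamental domain for the action of $\mathbf G(\mathbb F_q[t])$ on the building at $\infty$. For arbitrary $\mathbf G$ the translates of this sector still cover, because the simply connected cover acts on the same building through $\mathbf G$. The sector lies in a bounded neighborhood of $T^+o$, which settles $S=\{\infty\}$.

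For $S=\{0,\infty\}$ take a point $(x_0,x_\infty)$. By the same theorem, an element of $\mathbf G(\mathbb F_q[t^{-1}])$ moves $x_0$ into the apartment of $\mathbf T$. An element of $\mathbf T(\mathbb F_q[t,t^{-1}])$ then moves it into a fixed ball around the vertex stabilized by $\mathbf G(\mathbb F_q[[t]])$. Finally, $\mathbf G(\mathbb F_q[t])$ preserves this ball and moves the second coordinate into the sector. ∎

## 2. Shadows

For a chamber $c$ of $X^\infty$, a point $x\in X$ and $r\ge0$, define the *shadow*
$$\operatorname{sh}_c(x,r)=\bigcup\{c'\mid c'\text{ is opposite }c\text{ and }d(x,\Sigma(c,c'))\le r\}\subseteq X^\infty .$$
It consists of directions that lead from $x$ away from $c$, up to the error $r$. Shadows are nonempty by Fact 1.2 (5), and
$$\operatorname{sh}_c(x,r)\subseteq\operatorname{sh}_c\big(y,r+d(x,y)\big).\tag{2.1}$$

The next lemma and its proof follow [LY17, Section 3].

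**Lemma 2.1.**

1. *There is an $r$ such that for all $x$ and $c$ some apartment $A$ satisfies $d(x,A)\le r$ and $A^\infty\subseteq\operatorname{sh}_c(x,r)$.*
2. *For every $r$ there is an $r'\geq r$ such that for all $x$ and $c$ the shadow $\operatorname{sh}_c(x,r)$ lies in an $(N-2)$-connected subcomplex of $\operatorname{sh}_c(x,r')$.*

*Proof.* The group $G$ is transitive on chambers and $Q$ is cocompact on $X$. By (2.1) it therefore suffices to treat $c=c_+$ and $x=o$.

Choose a finite set $W\subseteq G$ containing $1$ such that the chambers of $\Sigma^\infty$ are the $wc_-$ with $w\in W$. Since $\Omega$ is open and dense, there is a $g$ with $gW\subseteq\Omega$. Multiplying on the left by an element of $U$, we may assume $g\in Q^-$. Each of the finitely many chambers of $g\Sigma^\infty$ is opposite $c_+$, so $A=g\Sigma$ proves (1).

For (2), choose a compact identity neighborhood $V\subseteq U$ with $gVW\subseteq\Omega$, and put
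$$Y=\bigcup_{v\in V}gv\Sigma^\infty .$$
All these apartments contain the chamber $gc_+$. Let $\xi$ be an interior point of that chamber. A sphere of dimension at most $N-2$ in $Y$ can be homotoped into the $(N-2)$-skeleton, which contains no antipode of $\xi$. It can then be contracted along the unique geodesics to $\xi$, and these stay in $Y$. Thus $Y$ is $(N-2)$-connected.

We have $Y=Mc_-$ for the compact set $M=\operatorname{pr}(gVW)\subseteq U$. Since $\operatorname{pr}(g^{-1})=1$, there is an identity neighborhood $V'\subseteq U$ with $g^{-1}V'\subseteq VQ^-$. Hence $V'c_-\subseteq gVc_-\subseteq Y$.

Now consider the compact sets $U_r=\{u\in U\mid d(o,uo)\le r\}$. If $y\in\Sigma$ and $d(o,uy)\le r$, then applying $\rho$ gives $d(o,y)\le r$, so that $u\in U_{2r}$. Therefore
$$U_rc_-\subseteq\operatorname{sh}_{c_+}(o,r)\subseteq U_{2r}c_- .$$
Choose $z\in Z$ with $U_{2r}\subseteq zV'z^{-1}$, and then $r'\geq r$ with $zMz^{-1}\subseteq U_{r'}$. As $z$ fixes $c_-$, we obtain $\operatorname{sh}_{c_+}(o,r)\subseteq zY\subseteq\operatorname{sh}_{c_+}(o,r')$. ∎

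**Proposition 2.2.** *There is a constant $r_*$ with the following property. Let $K$ be a finite simplicial complex of dimension at most $N-1$, let $f\colon K\to X$ be continuous, and let $c$ be a chamber of $X^\infty$. Then there is a continuous map $\varphi\colon K\to X^\infty$ with $\varphi(p)\in\operatorname{sh}_c(f(p),r_*)$ for all $p\in K$.*

*Proof.* Subdivide $K$ so that the image of each simplex has diameter at most $1$. We construct $\varphi$ on the $j$-skeleton with a constant $r_j$ in place of $r_*$. On the vertices we can take $r_0=0$.

Let $\sigma$ be a $(j+1)$-simplex, so that $j\le N-2$, and pick $x\in f(\sigma)$. By (2.1), $\varphi$ maps $\partial\sigma$ into $\operatorname{sh}_c(x,r_j+1)$. By Lemma 2.1 (2), it extends to a map $\sigma\to\operatorname{sh}_c(x,(r_j+1)')$. So $r_{j+1}=(r_j+1)'+1$ works. Put $r_*=r_{N-1}$. ∎

## 3. Height

Given $h\colon X\to\mathbb R$ and constants $\delta>0$ and $C\ge0$, we call a chamber $c$ of $X^\infty$ *ascending on* a set $B\subseteq X$ if
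$$h\big([y,\xi)_\ell\big)\ge h(y)+\delta\ell-C\tag{3.1}$$
whenever $\xi\in c$ and both $y$ and $[y,\xi)_\ell$ lie in $B$. This section is devoted to the following statement.

**Proposition 3.1.** *There are a $\Gamma$-invariant $1$-Lipschitz function $h\colon X\to\mathbb R$ and constants $\delta>0$ and $C\geq0$ such that:*

1. *$h$ is unbounded above, and its sublevel sets $X_R=\{h\le R\}$ are compact modulo $\Gamma$.*
2. *For every $L$ there is an $R_0$ such that every ball $B(x,L)$ with $h(x)\ge R_0$ has an ascending chamber.*

It is essential that $\delta$ and $C$ do not depend on $L$.

For $\alpha\in\Pi$ let $\mathbf P_\alpha\ge\mathbf P$ be the corresponding maximal $k$-parabolic subgroup. The Lie algebra $\mathfrak u_\alpha$ of its unipotent radical is the sum of the root spaces of those positive roots that involve $\alpha$. In the representation
$$\Lambda_\alpha=\textstyle\bigwedge^{\dim\mathfrak u_\alpha}\operatorname{Lie}\mathbf G$$
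let $v_\alpha$ be a $k$-rational vector spanning the top exterior power of $\mathfrak u_\alpha$. The group $\mathbf P_\alpha$ acts on $v_\alpha$ by a character $\chi_\alpha$. Its restriction to $\mathbf T$, or to $\mathbf T_s$, is the sum of the roots in $\mathfrak u_\alpha$, counted with multiplicity.

Let $\lambda_0\in E$ satisfy $\langle\alpha,\lambda_0\rangle=1$ for all $\alpha\in\Pi$, and put $n_\alpha=\langle\chi_\alpha,\lambda_0\rangle>0$. For $\lambda\in E^+$ define
$$m(\lambda)=\max_{\alpha\in\Pi}\frac{\langle\chi_\alpha,\lambda\rangle}{n_\alpha},\qquad m'(\lambda)=\max_{\alpha\in\Pi}\frac{\langle\chi_\alpha-\alpha,\lambda\rangle}{n_\alpha}.$$

**Lemma 3.2.** *Both $m(\lambda)$ and $m(\lambda)-m'(\lambda)$ tend to $+\infty$ as $\lambda$ tends to infinity in $E^+$.*

*Proof.* Both functions are continuous and positively homogeneous, so it suffices to show that they are positive for $\lambda\ne0$. For $m$ this follows from $\langle\chi_\alpha,\lambda\rangle\ge\langle\alpha,\lambda\rangle$.

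The reflection in a simple root $\beta\ne\alpha$ permutes the roots in $\mathfrak u_\alpha$, so $\langle\chi_\alpha,\beta\rangle=0$. Since $\langle\chi_\alpha,\chi_\alpha\rangle>0$, it follows that $\langle\chi_\alpha,\alpha\rangle>0$. Write
$$m(\lambda)\lambda_0-\lambda=\sum_{\beta\in\Pi}e_\beta\beta .$$
Pairing with $\chi_\beta$ shows that $e_\beta\ge0$, with equality if $\beta$ attains the maximum defining $m(\lambda)$. Distinct simple roots have nonpositive inner product. So if $\alpha$ attains that maximum, pairing with $\alpha$ gives $\langle\alpha,\lambda\rangle\ge m(\lambda)>0$. For the other $\alpha$ we still have $\langle\alpha,\lambda\rangle\geq0$. Hence $m'(\lambda)<m(\lambda)$. ∎

Define $b_\alpha\colon X\to\mathbb R$ by
$$b_\alpha(x)=\frac1{n_\alpha}\sum_{s\in S}\langle\chi_\alpha,\nu_s\rangle,\qquad\text{where }\rho(x)=o+\nu .$$
We scale the metric of $X$, once and for all, so that these functions are $1$-Lipschitz.

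**Observation 3.3.** *There is a $\delta>0$ such that each $b_\alpha$ increases at rate at least $\delta$ along every ray that tends to a point of $c_+$.*

*Proof.* Such a ray is a $U$-translate of a ray in $\Sigma$ with dominant direction. For each $s$, the restriction of $\chi_\alpha$ to $\mathbf T_s$ is a sum of positive roots. The highest root is among them, and it involves every simple root because the root system is irreducible. So $\sum_s\langle\chi_\alpha,\nu_s\rangle$ is positive on the compact set of dominant unit vectors $\nu$. ∎

Choose a $k$-basis of $\Lambda_\alpha$ that consists of $\mathbf T$-weight vectors and contains $v_\alpha$. For $v=(v_s)\in\prod_{s\in S}\Lambda_\alpha(k_s)$ let $\|v\|$ be the product of the maximum norms of the $v_s$. Below, $O(1)$ denotes a quantity bounded in terms of the data fixed so far.

Every $g\in G$ can be written as $uz\kappa$ with $u\in U$, $z\in Z$ and $\kappa$ in a fixed compact set. Then $n_\alpha b_\alpha(go)=\log|\chi_\alpha(z)|+O(1)$ and $g^{-1}v_\alpha=\chi_\alpha(z)^{-1}\kappa^{-1}v_\alpha$. Thus
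$$b_\alpha(go)=-\frac1{n_\alpha}\log\|g^{-1}v_\alpha\|+O(1).\tag{3.2}$$

**Lemma 3.4.** *Let $\theta\in F^{-1}\Gamma F$, $a\in T^+$ and $\alpha\in\Pi$.*

1. *$b_\alpha(\theta^{-1}ao)\le m(\lambda(a))+O(1)$.*
2. *If $\theta v_\alpha\notin kv_\alpha$, then $b_\alpha(\theta^{-1}ao)\le m'(\lambda(a))+O(1)$.*
3. *If $\theta v_\alpha=yv_\alpha$ with $y\in k$, then $b_\alpha(\theta^{-1}x)=b_\alpha(x)-\frac1{n_\alpha}\log|y|+O(1)$ for all $x\in X$.*

*Proof.* The third statement follows from (3.2) because $G$ acts cocompactly on $X$.

For $\theta\in F^{-1}\gamma F$, the coordinates of $\theta v_\alpha$ are values of finitely many fixed $k$-polynomials at the entries of $\gamma\in\Gamma$. So they lie in a fixed scalar multiple of $\mathcal O_S$, and $|y|$ is bounded away from $0$ for all nonzero coordinates $y$. If $y$ is such a coordinate, belonging to a basis vector of weight $\mu$, then $\|a^{-1}\theta v_\alpha\|\ge|\mu(a)|^{-1}|y|$. By (3.2),
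$$b_\alpha(\theta^{-1}ao)\le\frac{\langle\mu,\lambda(a)\rangle}{n_\alpha}+O(1).\tag{3.3}$$

Let $\Lambda'$ be the sum of the weight spaces with weights in $\chi_\alpha-\alpha-\sum_{\beta\in\Pi}\mathbb Z_{\ge0}\,\beta$. The unipotent radical of the parabolic opposite $\mathbf P_\alpha$ is generated by root groups of negative roots involving $\alpha$, so it maps $v_\alpha$ into $v_\alpha+\Lambda'$. Its product with $\mathbf P_\alpha$ is Zariski dense in $\mathbf G$. Hence $\theta v_\alpha\in kv_\alpha\oplus\Lambda'$. Now (1) and (2) follow from (3.3) because $\lambda(a)$ is dominant. ∎

*Proof of Proposition 3.1.* Define the *height* by
$$h(x)=\sup\{b_\alpha(\eta^{-1}x)\mid\alpha\in\Pi,\ \eta\in\Gamma F\}.$$
It is $\Gamma$-invariant. For $\eta\in\Gamma F$ we have
$$h(\eta y)=\sup\{b_\alpha(\theta^{-1}y)\mid\alpha\in\Pi,\ \theta\in\eta^{-1}\Gamma F\},\tag{3.4}$$
and $1\in\eta^{-1}\Gamma F\subseteq F^{-1}\Gamma F$. The terms with $\theta=1$, together with Lemma 3.4 (1), give
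$$m(\lambda(a))\le h(\eta ao)\le m(\lambda(a))+O(1)\qquad\text{for }a\in T^+.\tag{3.5}$$
So $h$ is finite and $1$-Lipschitz. The first assertion follows from (3.5) and Lemmas 1.3 and 3.2, since $\lambda$ is proper and $\lambda(T^+)$ is unbounded.

For the second, fix $L$. Given $x$, choose $\eta\in\Gamma F$ and $a\in T^+$ with $d(x,\eta ao)\le D$, and consider (3.4) for $y\in B(ao,L+D)$. The supremum is at least $m(\lambda(a))-L-D$. By Lemma 3.4 (2), the terms with $\theta v_\alpha\notin kv_\alpha$ are at most $m'(\lambda(a))+L+D+O(1)$. If $h(x)$ is large enough in terms of $L$, then (3.5) and Lemma 3.2 show that these terms can be omitted on the whole ball.

By Lemma 3.4 (3) and Observation 3.3, each remaining term satisfies (3.1) for the chamber $c_+$, with constants $\delta$ and $C$ that do not depend on $\theta$, $x$ or $L$. Hence so does their supremum. This means that $\eta c_+$ is ascending on $B(x,L)$. ∎

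## 4. Pushing Down

We fix $h$, $\delta$ and $C$ as in Proposition 3.1. Moving into the shadow of an ascending chamber lowers the height:

**Observation 4.1.** *If $c$ is ascending on $B(x,\ell+r)$ and $\xi\in\operatorname{sh}_c(x,r)$, then*
$$h\big([x,\xi)_\ell\big)\le h(x)-\delta\ell+C+2r .$$

*Proof.* Choose a chamber $c'\ni\xi$ opposite $c$ and a point $y\in\Sigma(c,c')$ with $d(x,y)\le r$. Put $y'=[y,\xi)_\ell$. The ray in $\Sigma(c,c')$ from $y'$ through $y$ tends to a point of $c$, so $h(y)\ge h(y')+\delta\ell-C$. Now use (1.1) and the fact that $h$ is $1$-Lipschitz. ∎

**Proposition 4.2.** *There are constants $\tau$ and $R_0$ with the following property. Let $R\ge R_0$, let $K$ be a finite simplicial complex of dimension at most $N-1$, and let $f\colon K\to X$ be continuous. Then there is a continuous map $f'\colon K\to X$ such that for all $p\in K$:*

1. *$d(f(p),f'(p))\le\tau$;*
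2. *$f'(p)=f(p)$ if $h(f(p))\le R$;*
3. *$h(f'(p))\le h(f(p))-1$ if $h(f(p))>R+2$.*

*Proof.* With $r_*$ from Proposition 2.2, put
$$C'=C+2r_*,\qquad\tau=\frac{NC'+1}{\delta},\qquad L=\tau+r_*+1,$$
and let $R_0$ be given by Proposition 3.1 (2) for this $L$.

Subdivide $K$ so that the image of each simplex under $f$ has diameter at most $1$. Let $p_1,\dots,p_j$ be the vertices whose images have height greater than $R+1$. Let $\psi_i\colon K\to[0,1]$ be the barycentric coordinate of $p_i$, and let $c_i$ be ascending on $B(f(p_i),L)$. Starting from $f_0=f$, define
$$f_i(p)=\big[f_{i-1}(p),\varphi_i(p)\big)_{\tau\psi_i(p)},$$
where $\varphi_i$ is obtained by applying Proposition 2.2 to $f_{i-1}$ and $c_i$. Put $f'=f_j$.

Since $\sum_i\psi_i\le1$, each point travels a total distance of at most $\tau$. This proves (1). If $h(f(p))\le R$, then no $p_i$ is a vertex of the smallest simplex containing $p$. So all $\psi_i(p)$ vanish, which proves (2).

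If $\psi_i(p)>0$, then
$$d\big(f(p_i),f_{i-1}(p)\big)\le1+\tau\big(\psi_1(p)+\dots+\psi_{i-1}(p)\big).$$
So the ball of radius $\tau\psi_i(p)+r_*$ around $f_{i-1}(p)$ lies in $B(f(p_i),L)$, and Observation 4.1 gives
$$h(f_i(p))\le h(f_{i-1}(p))-\delta\tau\psi_i(p)+C'.$$
For a given $p$ there are at most $N$ such indices, and for all others $f_i(p)=f_{i-1}(p)$. If $h(f(p))>R+2$, then every vertex of the smallest simplex containing $p$ is among the $p_i$, so $\sum_i\psi_i(p)=1$. Summing the inequalities yields
$$h(f'(p))\le h(f(p))-\delta\tau+NC'=h(f(p))-1 .\qquad∎$$

**Corollary 4.3.** *In the same situation put $R'=R+\tau+2$. Then $f$ is homotopic to a map into $X_{R'}$, by a homotopy that is constant on $f^{-1}(X_R)$ and whose height never exceeds $\max\{R',\max h\circ f\}+\tau$.*

*Proof.* We have $\max h\circ f'\le\max\{R',(\max h\circ f)-1\}$. Apply the proposition finitely many times, and join consecutive maps along geodesics. ∎

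## 5. Proof of the Main Theorem

**Theorem 5.1.** *The group $\Gamma$ is of type $F_{N-1}$ and not of type $F_N$.*

*Proof.* The group $\Gamma$ acts with finite stabilizers on the contractible complex $X$. The union of the cells that meet $X_R$ is an invariant cocompact subcomplex, which contains $X_R$ and lies in a higher sublevel set. So we may check the condition of Fact 1.1 on the sets $X_R$.

Let $R\ge R_0$ and $0\le i\le N-2$. A map $S^i\to X_R$ extends to a map $D^{i+1}\to X$. Corollary 4.3 moves this disc into $X_{R'}$ without changing its boundary. Hence $\Gamma$ is of type $F_{N-1}$.

For the negative statement fix $R=R_0$ and let $H\geq R'$ be arbitrary. We construct an $(N-1)$-sphere in $X_{R'}$ that is not null-homotopic in $X_H$. Let $r$ be as in Lemma 2.1 (1), and choose $\ell$ with $\delta\ell>C+4r+\tau$. By Proposition 3.1 there is a point $x$ with $h(x)>H+\tau+r$ such that $B(x,\ell+3r)$ has an ascending chamber $c$. Lemma 2.1 (1) provides an apartment $A$ and a point $y\in A$ with $d(x,y)\le r$ and $A^\infty\subseteq\operatorname{sh}_c(y,2r)$. Note that $h(y)>H+\tau$.

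Let $f$ be the inclusion of the sphere of radius $\ell$ around $y$ in $A$. It is not null-homotopic in $X\setminus\{y\}$, because this space retracts onto $A\setminus\{y\}$ by Fact 1.2 (7). Observation 4.1 gives
$$\max h\circ f\le h(y)-\delta\ell+C+4r<h(y)-\tau .$$
So the homotopy of Corollary 4.3 stays below height $h(y)$ and misses $y$. It ends in a sphere in $X_{R'}$ that is not null-homotopic in $X\setminus\{y\}$, and hence not in the subset $X_H$. Thus $\Gamma$ is not of type $F_N$. ∎

For $S=\{\infty\}$ we have $\Gamma=\mathbf G(\mathbb F_q[t])$ and $N=n$. For $S=\{0,\infty\}$ we have $\Gamma=\mathbf G(\mathbb F_q[t,t^{-1}])$ and $N=2n$. This proves the Main Theorem.

## Appendix A. Arbitrary Fields and Places

To obtain the Rank Theorem from Theorem 5.1, it remains to prove Lemma 1.3 in general. The Main Theorem does not depend on this appendix.

Let $\mathbf R$ be the unipotent radical of $\mathbf P$, and put $R_S=\prod_{s\in S}\mathbf R(k_s)$. Let $A^+$ be the set of $a\in\prod_{s\in S}\mathbf T(k_s)$ with $|\alpha(a)|\ge1$ for all $\alpha\in\Pi$. The reduction theory of Behr and Harder [Har69] provides a finite set $F_0\subseteq\mathbf G(k)$ and a compact set $B_0\subseteq G$ with
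$$G=\Gamma\,F_0\,R_S\,\mathbf P(\mathcal O_S)\,A^+B_0 ;$$
see [BEW13, Proposition 9 (i)], in the numbering of the arXiv version.

By Dirichlet's unit theorem, $A^+\subseteq\mathbf T(\mathcal O_S)T^+B_1$ with $B_1$ compact. The group $R_S$ is normalized by $\mathbf P(\mathcal O_S)$, and $R_S=\mathbf R(\mathcal O_S)B_2$ with $B_2\subseteq R_S$ compact. Hence
$$G=\Gamma F_0\Gamma\, B_2T^+B_1B_0 .$$
The weights of $\mathbf T$ on $\mathbf R$ are positive roots, so the sets $a^{-1}B_2a$ with $a\in T^+$ lie in a common compact set. Since $\mathbf G(k)$ commensurates $\Gamma$, we have $\Gamma F_0\Gamma=\Gamma F$ for a finite set $F\subseteq\mathbf G(k)$. Thus $G=\Gamma FT^+B$ with $B$ compact, and Lemma 1.3 follows. ∎
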